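\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{note}[thm]{Notation}
\numberwithin{equation}{section}
\newcommand{\Real}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\imm}{\operatorname{Imm}}
\newcommand{\Rd}{\operatorname{Rd}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\cusps}{\#\Sigma^{1,1}}

\begin{document}

\title[Immersions of 3-manifolds into 5-space]{A short proof of the geometric classification of immersions of 3-manifolds into 5-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Juh\'asz proved that an immersion of a closed oriented 3-manifold into $\Real^5$ is determined up to regular homotopy by its Wu invariant $c$ and an invariant $i$ that can be read off from a singular Seifert surface. We give a short proof of this theorem. One identity, obtained by gluing the differentials of two singular Seifert surfaces, shows at once that $i$ is well defined, invariant and complete. The earlier classification results of Wu, Ekholm--Sz\H{u}cs and Saeki--Sz\H{u}cs--Takase are not used.
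\end{abstract}

\maketitle

\section{Introduction}

By the work of Smale and Hirsch \cite{Hirsch}, two immersions of a 3-manifold $M$ into $\Real^5$ are regularly homotopic exactly when their differentials are homotopic as bundle monomorphisms. For $M$ closed, connected and oriented, Wu \cite{Wu} enumerated the resulting classes (see also \cite{Li}). They are sorted by a class $c\in H^2(M;\Z)$ whose double is the normal Euler class $\chi$. Those with a given $c$ correspond to the elements of $\Z_{2d(\chi)}$, where $d$ denotes divisibility.

Double points do not suffice to locate an immersion in this list, for Hughes and Melvin \cite{HM} found embeddings of $S^3$ in infinitely many classes. Ekholm and Sz\H{u}cs \cite{ESz} computed the class of $f\colon S^3\looparrowright\Real^5$ from a \emph{singular Seifert surface}, that is, a generic extension $F\colon W\to\Real^5$ of $f$ to a compact oriented 4-manifold. Saeki, Sz\H{u}cs and Takase \cite{SST} did the same for any $M$ when $\chi=0$. The general case is due to Juh\'asz \cite{J}, who considered
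\[
I(f)=3\bigl(\sigma(W)-\alpha(M)\bigr)+\cusps(F)+R(F)\in\Z_{4d(\chi)}.
\]
Here $\sigma$ is the signature, $\alpha(M)$ is a constant, $\cusps(F)$ is the signed number of cusps, and $R(F)$ measures the rotation of $\ker dF$ around the boundary of the singular set. His theorem says that $I(f)$ is even, that it depends only on the regular homotopy class of $f$, and that $c$ and $i=I/2$ give a bijection
\[
(c,i)\colon\imm[M,\Real^5]\longrightarrow\coprod_{c\in H^2(M;\Z)}\Z_{4d(c)}.
\]

The proof in \cite{J} orients the singular set by means of local lifts to $\Real^6$. It then joins two Seifert surfaces along a regular homotopy and applies a cusp formula of Sz\H{u}cs \cite{Szucs}, first modulo $2d(\chi)$ and then modulo $4d(\chi)$. Evenness is reduced to \cite{SST} by counting the double points of an auxiliary surface. Completeness takes a further argument in two cases, which relies on \cite{Wu} and \cite{ESz}.

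We glue the differentials of the two Seifert surfaces instead of the maps. This needs no regular homotopy: it can be done whenever the Wu invariants agree, if the target is allowed to be a non-trivial bundle. The Pontryagin number of that bundle is twice the obstruction to a regular homotopy, and it can be computed from the self-intersection of the singular surface. The result is Theorem \ref{thm:main}, from which invariance and completeness follow in a few lines. The singular set is never oriented, only one modulus occurs, and there are no cases. Besides Hirsch's theorem we use only standard facts about characteristic classes and the signature and, for evenness, the fact that $M$ bounds a spin handlebody.

The invariant itself is that of \cite{J}, with two normalizations made explicit in Remark \ref{rem:compare}. Refining the rotation of a framed link by a spin structure has a precedent in Gompf's invariants of plane fields \cite{Gompf}. Relative Pontryagin classes have been used in this subject since \cite{HM} and \cite{ESz}. Tanabe \cite{Tanabe} has recently placed them in a general theory of relative Thom polynomials, whose structure theorem concerns maps that are non-singular near the boundary. Lemma \ref{lem:p1} is a version for bundle maps of formulas in \cite{Szucs} and \cite{ESz}, and we prove it by the classical device of complexification (cf.\ \cite{Ronga}).

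\section{Preliminaries}

\begin{note}
Let $M$ be a closed connected oriented 3-manifold. We fix a trivialization of $TM$, and hence a spin structure. The cylinder $Z=[0,1]\times M$ has ends $M_j=\{j\}\times M$ and is oriented so that $\partial Z=M_1-M_0$. Bundles over $M$ are pulled back to $Z$ without change of notation, and $\eps^k$ is the trivial bundle of rank $k$.

For $c\in H^2(M;\Z)$ define $d(c)\ge0$ by
\[
\{\langle x\cup c,[M]\rangle : x\in H^1(M;\Z)\}=d(c)\Z .
\]
By Poincar\'e duality this is the divisibility of $c$ modulo torsion. We put $\Z_0=\Z$. Finally, $\alpha(M)$ is the dimension of $\operatorname{Tors}H_1(M;\Z)\otimes\Z_2$ over $\Z_2$.
\end{note}

Recall that a spin structure on an oriented plane bundle is the same as a square root of it as a complex line bundle. An immersion $f\colon M\looparrowright\Real^5$ with normal bundle $\nu_f$ gives an isomorphism
\[
\phi_f\colon TM\oplus\nu_f\to\eps^5,
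\]
which is $df$ on $TM$ and the inclusion on $\nu_f$. Give $\nu_f$ the orientation and spin structure for which $\phi_f$ is a spin trivialization, and write $\nu_f=\Lambda_f^2$ accordingly. The \emph{Wu invariant} of $f$ is $c(f)=c_1(\Lambda_f)$, so the normal Euler class is $\chi=2c(f)$. This agrees with \cite[Section 3]{SST}, since over the Stiefel manifold $V_3(\Real^5)$ the universal normal Euler class has only one half.

\begin{defn}
A \emph{bridge} between complex line bundles $\Lambda_0,\Lambda_1$ over $M$ is a complex line bundle $\Lambda$ over $Z$ together with isomorphisms $\Lambda|M_j\approx\Lambda_j$. One exists if and only if $c_1(\Lambda_0)=c_1(\Lambda_1)$.

A bridge from an immersion $f_0$ to an immersion $f_1$ is a bridge $\Lambda$ between $\Lambda_{f_0}$ and $\Lambda_{f_1}$. In this case $\phi_{f_0}$ and $\phi_{f_1}$ trivialize $TM\oplus\Lambda^2$ over $\partial Z$, so this bundle descends to $Z/\partial Z$. Let $p(\Lambda)\in\Z$ be the value of its first Pontryagin class on $[Z,\partial Z]$.
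\end{defn}

\begin{prop}\label{prop:hirsch}
\textup{(a)} Two immersions are regularly homotopic if and only if there is a bridge $\Lambda$ between them with $p(\Lambda)=0$. In particular, $c$ is a regular homotopy invariant.

\textup{(b)} Every class in $H^2(M;\Z)$ is the Wu invariant of an immersion. For every immersion $f_0$ and every $k\in\Z$ there is a bridge $\Lambda$ from $f_0$ to some immersion $f_1$ with $p(\Lambda)=2k$.
\end{prop}

\begin{proof}
Hirsch's theorem \cite{Hirsch} states that $f\mapsto df$ is a bijection from regular homotopy classes to homotopy classes of monomorphisms $TM\to\eps^5$. The group $\Spin(5)$ is 2-connected, and $\pi_3(\Spin(5))\approx\Z$ has a generator whose bundle over $S^4$ has Pontryagin number $2$ \cite[Lemma 2]{MK}. Hence the only obstruction to extending the spin trivialization of $TM\oplus\Lambda^2$ from $\partial Z$ to $Z$ lies in $H^4(Z,\partial Z;\Z)=\Z$, and it equals $p(\Lambda)/2$.

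(a) The square roots of the normal bundles of a regular homotopy form a bridge over which the trivialization extends. Conversely, if $p(\Lambda)=0$, then the trivialization extends, and its restriction to $TM$ is a homotopy of monomorphisms from $df_0$ to $df_1$.

(b) Let $\Lambda_0$ be any complex line bundle over $M$. Since $\Spin(5)$ is 2-connected, $TM\oplus\Lambda_0^2$ has a spin trivialization $\phi$. By Hirsch's theorem and the covering homotopy property, any such $\phi$ is homotopic to $\phi_f$ for some immersion $f$ and some identification $\Lambda_0\approx\Lambda_f$. This proves the first claim. For the second, take $\Lambda_0=\Lambda_{f_0}$ and let $\phi$ be $\phi_{f_0}$ twisted over a ball by an element of $\pi_3(\Spin(5))$. The product bundle is a bridge from $f_0$ to the resulting immersion, and up to sign its obstruction is the chosen element.
\end{proof}

We will need self-intersection numbers of surfaces that may be non-orientable. Let $S$ be a compact surface properly embedded in an oriented 4-manifold, and let $\nu$ be a nowhere zero normal field along $\partial S$. Extend $\nu$ generically over $S$. The sign of a zero is the intersection sign of a small disc in $S$ with its push-off along $\nu$. It does not change if the orientation of the disc is reversed, or if $\nu$ is replaced by $-\nu$. The sum of these signs is the twisted normal Euler number $e(S,\nu)$, written $e(S)$ when $\nu$ is understood. It depends on $\nu$ only through its homotopy class along $\partial S$, is additive under gluing, and changes sign with the ambient orientation. For closed $S$ it is the homological self-intersection, taken modulo 2 if $S$ is non-orientable.

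\section{Rotation}

\begin{defn}
For $c\in H^2(M;\Z)$ let $N(M,c)$ be the set of triples $a=(\Lambda,w,\nu)$, where $\Lambda$ is a complex line bundle over $M$ with $c_1(\Lambda)=c$, $w$ is a section of $\Lambda^2$ transverse to zero, and $\nu$ is a nowhere zero normal field along the link $C=w^{-1}(0)$.

A \emph{cobordism} between two such triples $a_j=(\Lambda_j,w_j,\nu_j)$ is a bridge $\Lambda$ between $\Lambda_0$ and $\Lambda_1$ with a section $w$ of $\Lambda^2$ that extends $w_0,w_1$ and is transverse to zero. Every bridge carries such a section. We write $K=w^{-1}(0)$ and $e(K)=e(K,\nu_0\cup\nu_1)$.
\end{defn}

\begin{lem}\label{lem:rot}
The numbers $e(K)$ of all cobordisms from $a_0$ to $a_1$ form exactly one residue class modulo $8d(c)$.
\end{lem}

\begin{proof}
Two cobordisms, placed on $Z$ and $-Z$, glue to a line bundle over $S^1\times M$. Its Chern class is $\hat c=1\times c+\theta\times x$, where $\theta$ generates $H^1(S^1;\Z)$ and $x\in H^1(M;\Z)$. The union of the zero sets $K$ and $K'$ is dual to $2\hat c$, so
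\[
e(K)-e(K')=\langle(2\hat c)^2,[S^1\times M]\rangle=8\langle x\cup c,[M]\rangle .
\]
If the identification of the second bridge with $\Lambda_1$ is multiplied by a map $g\colon M\to S^1$, then $x$ changes by $\pm g^*\theta$. Thus every $x$ occurs while the first cobordism is kept fixed.
\end{proof}

This residue class is the \emph{rotation difference} $\Rd(a_0,a_1)\in\Z_{8d(c)}$. Stacking cobordisms shows that $\Rd(a_0,a_1)+\Rd(a_1,a_2)=\Rd(a_0,a_2)$.

Call a triple \emph{even} if $C\subset M_0$ bounds a surface $S\subset Z$, orientable or not, with $e(S,\nu)$ even. Every $N(M,c)$ contains an even triple. Indeed, $C$ is dual to $2c$, so it is null-homologous modulo 2 and bounds a surface. If $C\ne\emptyset$, a twist of $\nu$ changes $e(S,\nu)$ by one, and if $C=\emptyset$ we may take $S=\emptyset$.

\begin{defn}
For each $c$ fix an even reference triple $a_c\in N(M,c)$, with empty link when $2c=0$. The \emph{rotation} of $a\in N(M,c)$ is $R(a)=\Rd(a,a_c)$. Thus $\Rd(a_0,a_1)=R(a_0)-R(a_1)$.
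\end{defn}

\begin{rem}\label{rem:compare}
In \cite[Section 3]{J} the plane bundle is presented as $t^\perp\subset\eps^3$ for a nowhere zero section $t$, and $w$ is the projection of a second section $v$. The splitting $\eps^3=t^\perp\oplus\Real t$ supplies the square root. The extensions of $t$ and $v$ over $Z$ that define $\Rd$ there give a cobordism in our sense with the same surface $K$. So the two rotation differences agree.

We have made explicit two normalizations that the statement of the theorem requires. First, $t$ can extend without zeros only if the classes $c$ at the two ends agree, so we fix a reference for each $c$ rather than for each $\chi$. Second, a twist of the reference field changes $R$ by one, so the parity of the reference must be prescribed if $I$ is to be even. Any other choice of references shifts $I$ by a constant for each $c$, which does not affect invariance or completeness.
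\end{rem}

\section{The self-intersection of $\Sigma^1$}

Let $T$ and $E$ be real vector bundles of ranks $n$ and $n+1$ over a 4-manifold. A homomorphism $A\colon T\to E$ is \emph{generic} if its kernel has dimension at most one everywhere and $A$ is transverse to the stratum of corank one, also when restricted to the boundary. Its singular set $\Sigma(A)$ is then a properly embedded surface.

Every immersion $f\colon M\looparrowright\Real^5$ has a singular Seifert surface $F\colon W\to\Real^5$, since $M$ bounds and a generic extension can be chosen. We use the following two consequences of genericity. The differential $dF$ is generic, and we put $\Sigma(F)=\Sigma(dF)$. Moreover, when a local non-zero section of $\ker dF$ is projected to the normal bundle of $\Sigma(F)$, its zeros are non-degenerate and lie off $M$. These zeros are the \emph{cusps}, and $\cusps(F)$ is the sum of their signs.

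Choose an inward vector field $\kappa$ along $M=\partial W$ such that $dF(\kappa)$ is normal to $f$. Any inward field acquires this property after a field tangent to $M$ is subtracted from it. The section $w(F)=dF(\kappa)$ of $\nu_f$ vanishes transversely, exactly along $C(F)=\partial\Sigma(F)$, and there $\kappa$ spans $\ker dF$. Along $C(F)$ the normal bundle of $\Sigma(F)$ in $W$ is the normal bundle of $C(F)$ in $M$. The projection of $\kappa$ to this bundle is a nowhere zero field $\nu(F)$.

\begin{lem}\label{lem:cusp}
$\cusps(F)=e(\Sigma(F),\nu(F))$.
\end{lem}

\begin{proof}
Pull the normal bundle back to the double cover of $\Sigma(F)$ formed by the unit vectors of $\ker dF$. Projecting each such vector to the normal bundle gives a section with two zeros over each cusp, both having the sign of the cusp. On each boundary circle this section points along $\nu(F)$ or $-\nu(F)$, and a rotation deforms $-\nu(F)$ into $\nu(F)$. So it has the same signed number of zeros as the pull-back of a generic extension of $\nu(F)$. That is, $2\cusps(F)=2e(\Sigma(F),\nu(F))$.
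\end{proof}

\begin{lem}\label{lem:p1}
If $A\colon T\to E$ is a generic homomorphism over a closed oriented 4-manifold $X$, then
\[
e(\Sigma(A))=\langle p_1(E)-p_1(T),[X]\rangle .
\]
\end{lem}

\begin{proof}
Adding the same bundle to $T$ and $E$, and its identity map to $A$, changes neither side. So we may assume that $T$ is trivial.

Over a neighborhood $U$ of $\Sigma=\Sigma(A)$ choose a subbundle $P\subset T$ of rank $n-1$ on which $A$ is injective. Put $Q=A(P)^\perp$ and $\ell=A^{-1}(Q)$. Over $U$ we then have
\[
A=s\oplus A|P\colon\ \ell\oplus P\longrightarrow Q\oplus A(P),
\]
where $s$ is a section of the plane bundle $H=\operatorname{Hom}(\ell,Q)$. Genericity means that $s$ vanishes transversely along $\Sigma$, so $ds$ identifies the normal bundle of $\Sigma$ with $H|\Sigma$. Let $u$ be a compactly supported section of $H$ whose restriction to $\Sigma$ is a generic normal field. Extend $B=u\oplus0$ by zero to a homomorphism $T\to E$ over $X$. Then
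\[
A+\sqrt{-1}\,B\colon T\otimes\mathbb C\to E\otimes\mathbb C
\]
is injective except at the points where $s=u=0$, that is, at the zeros of $u|\Sigma$.

We thus have $n$ sections of a complex bundle of rank $n+1$ that are independent off a finite set. By the obstruction-theoretic definition of Chern classes \cite[\S41]{Steenrod}, $\langle c_2(E\otimes\mathbb C),[X]\rangle$ is the sum of their local indices. As $A|P$ is an isomorphism onto $A(P)$, each index is the local degree of $s+\sqrt{-1}\,u$. In a local frame of $H$, this is the degree of $(s_1,u_1,s_2,u_2)$. On the other hand, the sign of the zero of $u|\Sigma$ is the intersection sign of $\{s=0\}$ and $\{s=\delta u\}$ for small $\delta>0$. This is the degree of $(s,s-\delta u)$, which equals that of $(s_1,s_2,u_1,u_2)$. The two degrees are opposite, so
\[
e(\Sigma)=-\langle c_2(E\otimes\mathbb C),[X]\rangle=\langle p_1(E),[X]\rangle.\qedhere
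\]
\end{proof}

\begin{rem}
For a generic map $F\colon X\to\Real^5$ the two lemmas give Sz\H{u}cs's formula $\cusps(F)=-3\sigma(X)$. Thus our sign convention for cusps is that of \cite{Szucs,ESz,J}.
\end{rem}

\section{The invariant}

\begin{defn}
Let $F\colon W\to\Real^5$ be a singular Seifert surface for $f$, and let $c=c(f)$. Put $a(F)=(\Lambda_f,w(F),\nu(F))\in N(M,c)$ and $R(F)=R(a(F))$, and define
\[
I(F)=3\bigl(\sigma(W)-\alpha(M)\bigr)+\cusps(F)+R(F)\in\Z_{8d(c)}=\Z_{4d(\chi)}.
\]
\end{defn}

In \cite[Section 5]{J} the same data are carried into $\eps^3$ by a spin trivialization of $\nu_f\oplus\eps^1$. By Remark \ref{rem:compare}, this is therefore the quantity defined there.

\begin{thm}\label{thm:main}
Let $F_j\colon W_j\to\Real^5$ be singular Seifert surfaces for immersions $f_j$, $j=0,1$, with the same Wu invariant $c$. Then the numbers $p(\Lambda)$ of all bridges from $f_0$ to $f_1$ form exactly the residue class $I(F_0)-I(F_1)$ modulo $8d(c)$.
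\end{thm}

\begin{proof}
Let $(\Lambda,w)$ be any cobordism from $a(F_0)$ to $a(F_1)$, with zero set $K$. Form the closed oriented manifold
\[
X=W_0\cup Z\cup(-W_1).
\]
We choose the collars so that the coordinate field $\partial_t$ of $Z$ equals $-\kappa_0$ on $M_0$ and $\kappa_1$ on $M_1$, where $\kappa_j$ is the inward field chosen for $F_j$. Let $E$ be the bundle over $X$ obtained by attaching $TM\oplus\Lambda^2$ to the trivial bundles over $W_0$ and $W_1$ by means of $\phi_{f_0}$ and $\phi_{f_1}$. It is pulled back from $Z/\partial Z$, so $\langle p_1(E),[X]\rangle=p(\Lambda)$.

Define $A\colon TX\to E$ to be $dF_j$ over $W_j$, and over $Z$ put
\[
A(v+\lambda\partial_t)=\bigl(v,\,-\lambda e^{\pi\sqrt{-1}\,t}\,w\bigr)\qquad(v\in TM,\ \lambda\in\Real).
\]
The definitions agree along $M_j$, since both send $v$ to $df_j(v)$ and $\kappa_j$ to $w(F_j)$. (To make $A$ smooth, insert at each seam a collar on which all data are constant, and reparametrize. This only inserts product annuli into the singular set.) The homomorphism $A$ is generic, and
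\[
\Sigma(A)=\Sigma(F_0)\cup K\cup\Sigma(F_1).
\]
Using the normal fields $\nu(F_j)$ along the seams, Lemma \ref{lem:cusp} gives
\[
e(\Sigma(A))=\cusps(F_0)+e(K)-\cusps(F_1).
\]
By the signature theorem and Novikov additivity,
\[
\langle p_1(TX),[X]\rangle=3\sigma(X)=3\sigma(W_0)-3\sigma(W_1).
\]
So Lemma \ref{lem:p1} yields the identity
\[
p(\Lambda)=\bigl(3\sigma(W_0)+\cusps(F_0)\bigr)-\bigl(3\sigma(W_1)+\cusps(F_1)\bigr)+e(K).
\]
Every bridge underlies a cobordism, and by Lemma \ref{lem:rot} the numbers $e(K)$ fill out exactly the residue class $R(F_0)-R(F_1)$.
\end{proof}

\begin{cor}\label{cor:inv}
$I(F)$ depends only on the regular homotopy class of $f$.
\end{cor}

\begin{proof}
If $f_0$ and $f_1$ are regularly homotopic, in particular if they are equal, then Proposition \ref{prop:hirsch}(a) gives a bridge with $p(\Lambda)=0$. Hence $I(F_0)=I(F_1)$.
\end{proof}

From now on we write $I(f)$ for $I(F)$.

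\begin{prop}\label{prop:even}
$I(f)$ is even.
\end{prop}

\begin{proof}
By \cite{Kaplan}, $M$ bounds a spin 4-manifold $W$ built from one 0-handle and some 2-handles. By Corollary \ref{cor:inv} we may compute $I(f)$ with this $W$. Its intersection matrix $G$ has even diagonal, so every closed surface in $W$ has even self-intersection. Let $K$ come from a cobordism from $a(F)$ to $a_c$, and let $S$ be a surface showing that $a_c$ is even. Then $\Sigma(F)\cup K\cup S$ is a closed surface in $W\cup Z\cup Z\approx W$, with self-intersection $\cusps(F)+e(K)+e(S)$. Hence $\cusps(F)+R(F)$ is even.

It remains to see that $\sigma(W)\equiv\alpha(M)\pmod2$, for which we repeat the argument of \cite[Section 5]{SST}. Since $G$ presents $H_1(M;\Z)$, its rank over $\mathbb Q$ exceeds its rank over $\Z_2$ by $\alpha(M)$. The first rank has the parity of $\sigma(W)$. The second is even, because $G$ is alternating modulo 2.
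\end{proof}

We can therefore define $i(f)=I(f)/2\in\Z_{4d(c)}=\Z_{2d(\chi)}$.

\section{Completeness of the invariant $i$}

\begin{thm}[Juh\'asz \cite{J}]
Let $\imm[M,\Real^5]$ be the set of regular homotopy classes of immersions of $M$ into $\Real^5$. Then
\[
(c,i)\colon\imm[M,\Real^5]\longrightarrow\coprod_{c\in H^2(M;\Z)}\Z_{4d(c)}
\]
is a bijection.
\end{thm}

\begin{proof}
Suppose that $f_0$ and $f_1$ have the same invariants. By Theorem \ref{thm:main} some bridge between them has $p(\Lambda)=0$, so they are regularly homotopic by Proposition \ref{prop:hirsch}(a).

Given $c$, Proposition \ref{prop:hirsch}(b) provides $f_0$ with $c(f_0)=c$ and, for each $k\in\Z$, a bridge from $f_0$ to some $f_1$ with $p(\Lambda)=2k$. Then $c(f_1)=c$, and $i(f_1)=i(f_0)-k$ by Theorem \ref{thm:main}. So the map is onto.
\end{proof}

\begin{rem}
The invariant $i$ extends that of \cite{SST}. Indeed, let $\chi=0$ and let $F$ be an immersion near $\partial W$. Then $a(F)$ and $a_c$ both have empty links, so a cobordism between them gives a closed oriented surface $K\subset Z$. The intersection form of $Z$ vanishes, hence $R(F)=0$ and
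\[
i(f)=\tfrac32\bigl(\sigma(W)-\alpha(M)\bigr)+\tfrac12\cusps(F).
\]
\end{rem}

\begin{rem}
The invariants $c$ and $i$ are the 2- and 3-dimensional obstructions of Hirsch--Smale theory. Over the complement of a ball $D\subset M$ the obstruction group in the proof of Proposition \ref{prop:hirsch} vanishes. So $c(f_0)=c(f_1)$ if and only if $f_0$ and $f_1$ are regularly homotopic on $M\setminus D$. If they coincide there, choose a bridge that is the product outside $D$, which is possible as $\pi_2(S^1)=0$. Then $p(\Lambda)/2$ is the difference class of $df_0$ and $df_1$ over $D$, under an identification $\pi_3(V_3(\Real^5))\approx\pi_3(\Spin(5))\approx\Z$. By Theorem \ref{thm:main}, its reduction modulo $2d(\chi)$ is $i(f_0)-i(f_1)$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ESz}
T.~Ekholm and A.~Sz\H{u}cs, \emph{Geometric formulas for Smale invariants of codimension two immersions}, Topology \textbf{42} (2003), 171--196.

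\bibitem{Gompf}
R.~E. Gompf, \emph{Handlebody construction of Stein surfaces}, Ann. of Math. \textbf{148} (1998), 619--693.

\bibitem{Hirsch}
M.~W. Hirsch, \emph{Immersions of manifolds}, Trans. Amer. Math. Soc. \textbf{93} (1959), 242--276.

\bibitem{HM}
J.~F. Hughes and P.~M. Melvin, \emph{The Smale invariant of a knot}, Comment. Math. Helv. \textbf{60} (1985), 615--627.

\bibitem{J}
A.~Juh\'asz, \emph{A geometric classification of immersions of 3-manifolds into 5-space}, Manuscripta Math. \textbf{117} (2005), 65--83; arXiv:math/0506567.

\bibitem{Kaplan}
S.~J. Kaplan, \emph{Constructing framed 4-manifolds with given almost framed boundaries}, Trans. Amer. Math. Soc. \textbf{254} (1979), 237--263.

\bibitem{Li}
B.~Li, \emph{On classification of immersions of $n$-manifolds in $(2n-1)$-manifolds}, Comment. Math. Helv. \textbf{57} (1982), 135--144.

\bibitem{MK}
J.~W. Milnor and M.~A. Kervaire, \emph{Bernoulli numbers, homotopy groups, and a theorem of Rohlin}, Proc. Internat. Congress Math. 1958, Cambridge Univ. Press, 1960, 454--458.

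\bibitem{Ronga}
F.~Ronga, \emph{Le calcul de la classe de cohomologie enti\`ere duale \`a $\overline{\Sigma}{}^k$}, Proceedings of Liverpool Singularities Symposium I, Lecture Notes in Math. 192, Springer, 1971, 313--315.

\bibitem{SST}
O.~Saeki, A.~Sz\H{u}cs and M.~Takase, \emph{Regular homotopy classes of immersions of 3-manifolds into 5-space}, Manuscripta Math. \textbf{108} (2002), 13--32; arXiv:math/0105077.

\bibitem{Steenrod}
N.~Steenrod, \emph{The topology of fibre bundles}, Princeton Univ. Press, 1951.

\bibitem{Szucs}
A.~Sz\H{u}cs, \emph{On the singularities of hyperplane projections of immersions}, Bull. London Math. Soc. \textbf{32} (2000), 364--374.

\bibitem{Tanabe}
M.~Tanabe, \emph{Thom polynomials relative to prescribed maps around the boundary}, preprint (2026), arXiv:2603.15010.

\bibitem{Wu}
W.-T. Wu, \emph{On the immersion of $C^\infty$-3-manifolds in a Euclidean space}, Sci. Sinica \textbf{13} (1964), 335--336.

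\end{thebibliography}

\end{document}
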